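# Uniform asymptotics for the index of the Gaussian β-ensemble, for every β

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $1+o(1)$, the probability that exactly $k$ of the $n$ eigenvalues of the Gaussian $\beta$-ensemble lie below a level in the bulk. The formula is explicit, holds for every $\beta>0$, allows a root singularity at the level, and is uniform in $0\le k\le n$. It gives the density of each bulk eigenvalue on the whole real line. It also gives the asymptotics of the partition function of a Hermite weight with a jump of any size.

## 1. Introduction and motivation

Fix $\beta=2\theta>0$ and $\alpha>-1$. For $n=k+l$ and $v=\sqrt{2n}\,t$, we study the integrals

$$Z_{k,l}(v)=\int_{x_1<\dots<x_k<v<x_{k+1}<\dots<x_n}\ \prod_{i<j}(x_j-x_i)^\beta\prod_{i=1}^n|x_i-v|^\alpha e^{-\theta x_i^2}\,dx\tag{1.1}$$

and their generating function $H_n(v,s)=\sum_k s^kZ_{k,n-k}(v)$. For $\beta=2$, $H_n$ is the Hankel determinant of a Hermite weight with a jump considered by Charlier and Deaño [CD].

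The Gaussian $\beta$-ensemble (G$\beta$E) has density $\prod(x_j-x_i)^\beta\prod e^{-\theta x_i^2}/Z_n^{\rm G}$ on $x_1<\dots<x_n$. Its *index* $N(v)$ is the number of eigenvalues below $v$.

- For $\alpha=0$, $\mathbb P(N(v)=k)=Z_{k,l}(v)/Z^{\rm G}_n$, and $H_n/Z_n^{\rm G}$ is a gap probability of the thinned ensemble.
- For $\alpha=\beta$, $e^{-\theta v^2}Z_{k,l}(v)/Z^{\rm G}_{n+1}$ is the density of the $(k+1)$-th of $n+1$ eigenvalues. At $\beta=1$ this density determines the mean number of critical points of given index in spherical spin glasses [ABC].

Earlier results cover separate ranges of $k$ or $s$. The term of order $n^2$ in $\log\mathbb P(N(v)=k)$ was found by Majumdar, Nadal, Scardicchio and Vivo [MNSV] and by Pérez Castillo [P]. Central limit theorems for all $\beta$ are in [BMP], and finer expansions for $k=0$ are in [BEMN]. When the equilibrium measure has two macroscopic cuts separated by a macroscopic gap, the theory of Borot and Guionnet [BG] and of Shcherbina [S] applies, with a constant term that is not in closed form. That constant was computed for $\beta=2$ and two-cut analytic potentials in [CGM].

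For $\beta=2$ and fixed $s>0$, $H_n$ has Fisher–Hartwig asymptotics [IK, C]. For general $\beta$, results of this type were recently proved on the circle [CMNN]. For $\beta=2$ and $s=e^{-\lambda n}$, [CD] gives the constant term when $\lambda$ is above a critical value $\lambda_c(t)$. Below it, [CD] gives the leading order and predicts theta functions in the corrections, as found for the sine kernel in [BDIK].

We prove one formula that covers all these ranges and the transitions between them, for every $\beta>0$.

## 2. Main results

Put

$$q=1-\frac1\theta,\qquad\sigma=\frac\alpha\theta,\qquad e_1=-\frac{\theta+\theta^{-1}}{24},\qquad e_2=2e_1+\frac\theta4(\sigma-q)^2 .$$

Let $k_0(v)=\frac1\pi\int_{-\infty}^v\sqrt{(2n-x^2)_+}\,dx$. Since $Z_{k,l}(v)=Z_{l,k}(-v)$, we may assume $k\le k_0(v)$. For fixed $\varepsilon>0$ we work in the region

$$\mathcal A_\varepsilon:\qquad 0\le k\le k_0(v),\qquad l\ge\varepsilon n,\qquad t\ge-1+\varepsilon .$$

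There is a unique $U\ge0$ for which $\Pi(z)=(z^2-2n)(z-v)-2U$ has real zeros $a\le b\le v<c$ and

$$Y_0(z)=\sqrt{\frac{\Pi(z)}{z-v}}\sim z\qquad\text{satisfies}\qquad\frac1\pi\int_a^b|Y_0|\,dx=k .$$

Let $\rho$ be the measure $\pi^{-1}|Y_0|dx$ on $[a,b]\cup[v,c]$. Write $\zeta=z-v$ and $S=\zeta Y_0$, let $\Delta$ be the discriminant of $\Pi$, and set

$$\nu=\frac\theta\pi\int_b^vY_0\,dx,\qquad\omega=\frac1\pi\int_a^b\frac{dx}{|S|},\qquad\omega_*=\min\Big\{\omega,\frac{\log n}{\pi\sqrt{(v-a)(c-b)}}\Big\},$$

$$\mathcal E=\int x^2d\rho-\iint\log|x-y|\,d\rho\,d\rho,\qquad\mathcal F=\mathcal E+\frac{k^2}2\Big(\log\frac k2-\frac32\Big)+l^2\Big(\log\frac l2-\frac32\Big).$$

These are functions of real $(k,l,v)$. Let $D=\frac q2\partial_k+\frac\sigma2\partial_l$. We need the Gaussian and Laguerre Selberg integrals [FW]

$$Z^{\rm G}_k=\prod_{j=0}^{k-1}\sqrt{\frac{2\pi}\beta}\,\frac{\Gamma((j+1)\theta)}{\beta^{j\theta}\,\Gamma(\theta)},\qquad Z^{\rm L}_l=\prod_{j=0}^{l-1}\frac{\Gamma((j+1)\theta)\,\Gamma(1+\alpha+j\theta)}{\beta^{1+\alpha+j\beta}\,\Gamma(\theta)} .$$

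Finally, with the double gamma function $\Gamma_2$ of Appendix A, let $\Phi(\nu)=-2\log|\Gamma_2(1+\frac\alpha2+i\nu)|$ and

$$\mathcal Z_{k,l}(v)=Z^{\rm G}_kZ^{\rm L}_l\,\omega_*^{-1/2}\Big(\frac\Delta{8k}\Big)^{e_1}\Big(\frac Ul\Big)^{e_2}\exp\Big(\frac\alpha2v^2-\theta\big(1+D+\tfrac12D^2\big)\mathcal F\Big),\tag{2.1}$$

$$\mathcal R(\nu)=\nu^{-e_2}\exp\Big(\Phi(\nu)+\frac{\nu^2}\theta\Big(\log\nu-\frac32\Big)+\frac\pi2(\sigma-q)\nu\Big).\tag{2.2}$$

The product $\mathcal Z\mathcal R$ is extended by continuity to $k=0$ and to $\nu=0$. As $\nu\to\infty$, $\mathcal R(\nu)=1+O(1/\nu)$.

**Theorem 2.1.** *Let $\beta>0$, $\alpha>-1$ and $\varepsilon>0$. As $n\to\infty$, uniformly in $\mathcal A_\varepsilon$,*

$$Z_{k,l}(v)=\mathcal Z_{k,l}(v)\,\mathcal R(\nu)\,(1+o(1)).\tag{2.3}$$

*Moreover, $\log(Z_{k,l}/\mathcal Z_{k,l})=O(1/\nu)$ uniformly on the part of $\mathcal A_\varepsilon$ where $\nu\ge1$.*

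**Corollary 2.2.** *For the G$\beta$E, (2.3) and its reflection give, up to a factor $1+o(1)$:*

1. *$\mathbb P(N(v)=k)$, uniformly in $0\le k\le n$ and $|t|\le1-\varepsilon$;*
2. *the density of the $k$-th eigenvalue at $v$, uniformly in $v\in\mathbb R$ and $\varepsilon n\le k\le(1-\varepsilon)n$.*

**Corollary 2.3.** *Replacing each term of $H_n(v,s)$ by its approximation (2.3) changes the sum by a factor $1+o(1)$, uniformly in $s\ge0$ and $|t|\le1-\varepsilon$.*

*In particular, fix $t\in(-1,1)$ and $0<\lambda<\lambda_c(t)$, where $\lambda_c$ is the value of $2\pi\nu/(\theta n)$ at $k=0$. Let $s=e^{-\theta\lambda n}$ and $f(k)=\log(s^k\mathcal Z_{k,n-k}(v))$, extended to real $k$ by (A.1). Let $\kappa$ be the maximizer of $f$ near the solution of $2\pi\nu=\theta\lambda n$. Then*

$$H_n(v,s)=e^{f(\kappa)}\sum_{m\in\mathbb Z}e^{-\pi\tau(m-\kappa)^2}\,\big(1+O(n^{-1})\big),\qquad\tau=\frac\theta{\pi\omega}\int_b^v\frac{dx}{|S|}\bigg|_{k=\kappa}.$$

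For $\beta=2$ this confirms the prediction in [CD, Remark 2.6].

**Remark 2.4.** The factor $Z_k^{\rm G}$ describes the birth of the cut $[a,b]$. The factor $\mathcal R$ describes the closing of the gap $(b,v)$, which occurs when $k_0-k=O(\log n)$. Two special cases serve as checks. For $\beta=2$ and $k=0$, (2.1) reproduces the coefficient $C_3$ of [CD, Theorem 2.1]. For $\alpha=0$ and $k=k_0(v)$, (2.3) and (A.2) give $\mathbb P(N(v)=k)\sim\sqrt{\beta\pi/(2\log n)}$, in agreement with the variance $\log n/(\beta\pi^2)$.

**Remark 2.5.** We do not treat the case where $v$ and the typical position of the $k$-th eigenvalue approach the same spectral edge. For bounded $\nu$ we obtain no rate in (2.3).

### Outline

We integrate a differential identity from $v=+\infty$, where (1.1) factorizes. Section 3 contains this identity and the loop equations. Section 4 proves a priori bounds, using the moment method of [BMP] and a positivity argument for the one unknown coefficient of the loop equation.

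Section 5 treats $\nu\ge1$ by an expansion in $1/\nu$. The scheme follows [BG], and the resulting period and discriminant factors are familiar from formal matrix models [A, Ch].

Section 6 treats bounded $\nu$, where there is no small parameter. Its main step is a comparison theorem, which traps the local process at $v$ between two circular Jacobi processes. Gibbs and loop-equation descriptions of $\mathrm{Sine}_\beta$ appear in [DHLM, As, BH], and the circular Jacobi limit is constructed in [LV]. We do not use those results. Section 7 completes the proofs.

Throughout, $n$ is large and the parameters lie in $\mathcal A_\varepsilon$. Implicit constants may depend on $\beta,\alpha,\varepsilon$ and on moment exponents.

## 3. Equilibrium measure and differential identities

### 3.1. Equilibrium measure

The function $W_0=z-Y_0=n/z+U/z^2+\cdots$ is the Stieltjes transform of $\rho$. Let $\oint$ denote $\frac1{2\pi i}$ times the integral over a positive loop around $[a,b]$. Then

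$$k=-\oint Y_0,\qquad\partial_Uk=\oint\frac1S=-\omega,\qquad\partial_nk=\frac1\pi\int_a^b\frac{dx}{|Y_0|}.\tag{3.1}$$

Hence $k$ decreases from $k_0$ to $0$ as $U$ grows from $0$ until $a=b$. This defines $U$, which is real analytic for $0\le k<k_0$. Likewise $\Delta/k$ is analytic and positive at $k=0$.

The function $x^2-2\int\log|x-y|d\rho(y)$ has derivative $2\operatorname{Re}Y_0$. So $\rho$ satisfies the Euler–Lagrange conditions on each side of $v$, and it minimizes the energy with masses $k,l$ on the two sides. It is a rescaling of the measure in [CD, Proposition 4.3]. The two Lagrange multipliers are $\partial_k\mathcal E$ and $\partial_l\mathcal E$. Using translation for the first identity below, and (3.1) for the last,

$$\partial_v\mathcal E=2U,\qquad\theta(\partial_l-\partial_k)\mathcal E=2\pi\nu,\qquad\partial_v\nu=\frac\theta{\pi\omega}.\tag{3.2}$$

Put $L=\sqrt n+|v|$ and $\delta=v-b$.

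**Lemma 3.1.**

1. *We have $v-a\asymp c-b\asymp L$, $c-v\gtrsim n/L$, $\nu\asymp L\delta$, $U\lesssim L\nu$ and $L\omega\asymp\log(2+L/\delta)$.*
2. *For $z=v+i\eta$, $\eta>0$, we have $|Y_0|\gtrsim L+\eta$. If $\eta\ge\delta$ or $\eta\le4n/L$, then $\operatorname{Im}Y_0\asymp|Y_0|$.*
3. *If $\nu$ is bounded, then $\varrho:=\sqrt{2n-v^2}\asymp L\asymp\sqrt n$, $U\sim\varrho\nu/\theta$ and $\pi\varrho\omega=\log(n/\nu)+O(1)$.*

*Proof.* (1) We have $|a|,|b|\le\sqrt{2n}$ and $c=v-a-b$. The zero $a$ lies to the left of the critical point $(v-\sqrt{v^2+6n})/3$ of $\Pi$, so $v-a\gtrsim L$. The mass of $[v,c]$ is $l\lesssim L(c-v)$, so $c-v\gtrsim n/L$. This gives $c-b\gtrsim L$ if $v\le2\sqrt{2n}$, and otherwise $\delta\ge v/2$ does.

The bound on $\nu$ follows from its definition, and $2U=(v-a)\delta(c-v)$. Also $\pi\omega\sqrt{(v-a)(c-b)}=2K$, where $K$ is the complete elliptic integral with squared complementary modulus $\delta(c-a)/((v-a)(c-b))$. Thus $2K=\log(L/\delta)+O(1)$.

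(2) We have $|\zeta|\le\min(|z-b|,|z-c|)$, so $|Y_0|^2\ge|z-a|\max(|z-b|,|z-c|)$. Moreover,

$$2\arg Y_0=\arg(z-a)+\arg(z-b)+\big(\arg(z-c)-\arg\zeta\big).\tag{3.3}$$

Each of the three terms lies in $[0,\pi/2]$. Under either condition on $\eta$, one of them is bounded below.

(3) Here $\delta\lesssim1/L$, and $\Pi'(v)=v^2-2n$ gives $\varrho^2=(v-a)(c-v)+O(1)$. Then $\nu\sim\theta\varrho\delta/2$ and $2U\sim\varrho^2\delta$. The estimate for $K$ gives the last claim. ∎

### 3.2. Differential identity and loop equations

From now on $\mathbb E$ and $\|\cdot\|_p$ refer to the probability measure defined by the integrand of (1.1). Set

$$W(z)=\sum_i\frac1{z-x_i},\quad Y=z-W,\quad A=\sum_ix_i,\quad\hat W=W-W_0,\quad\hat A=A-U .$$

Translating the variables by $v$ gives

$$\partial_v\log Z_{k,l}=-2\theta\,\mathbb EA.\tag{3.4}$$

For nonreal $z$ define $\mathcal Mf=qf'+\sigma f/\zeta$ and

$$P_0=Y^2-z^2+2n+\frac{2A}\zeta=\hat W^2-2Y_0\hat W+\frac{2\hat A}\zeta,\qquad P=P_0+\mathcal MW.\tag{3.5}$$

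The function $\psi_z(x)=\frac1{z-x}-\frac1\zeta$ vanishes at $x=v$. So integration by parts against $\nabla_z=\sum_i\psi_z(x_i)\partial_{x_i}$ produces no boundary terms. For smooth $F$ of polynomial growth it gives

$$\theta\,\mathbb E[P(z)F]=-\mathbb E[\nabla_zF].\tag{3.6}$$

We also record

$$\nabla_zW(w)=\partial_w\Big[\frac{W(z)-W(w)}{z-w}+\frac{W(w)}\zeta\Big].\tag{3.7}$$

The constraint on the index enters through

$$\int_0^\infty\operatorname{Re}\hat W(v+i\eta)\,d\eta=0.\tag{3.8}$$

This holds because a unit mass at $x$ contributes $\frac\pi2\operatorname{sgn}(v-x)$ to the integral.

We use two bounds for Herglotz functions $f$, that is, analytic functions on the upper half-plane with $\operatorname{Im}f\ge0$. For $0<u\le h$,

$$|f(x+iu)|\le\frac hu|f(x+ih)|,\qquad\Big|\int_0^h\operatorname{Re}f(x+iu)\,du\Big|\lesssim h|f(x+ih)|.\tag{3.9}$$

The first follows from $|f'|\le\operatorname{Im}f/u$. The second follows from the Nevanlinna representation and $\arctan\frac hr=\frac{hr}{r^2+h^2}+O\big(\frac{h^2}{r^2+h^2}\big)$.

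## 4. A priori estimates

Let $\eta=|\operatorname{Im}z|>0$ and $d=\delta+L^{-1}+|\zeta|$. We always assume $|\operatorname{Re}z-v|\le C_0(L+\eta)$, with $C_0$ arbitrary but fixed. We write $f\prec\phi$ if for every $p$ there is $M$ such that $\|f(z)\|_p\lesssim\phi\,(d/\eta)^M$.

Such bounds can be multiplied. By Cauchy's estimate, a derivative costs a factor $1/d$. Harnack's inequality between $z$ and $v+id$, together with Lemma 3.1(2), gives

$$|Y+Y_0|\ge|\operatorname{Im}Y_0|\gtrsim(L+d)\,\eta/d.\tag{4.1}$$

**Lemma 4.1.** *Let $p\ge1$ be an integer and $\Lambda^2=L^2+\|A\|_p/\eta$. Then $\|P_0\|_{2p}\lesssim\Lambda/\eta+\eta^{-2}$ and $\|W\|_{2p}\lesssim\Lambda+\eta^{-1}$.*

*Proof.* Let $\Theta=L+|W|$. If $\eta\ge L$, then $|W|\le L$ and $|zW|\lesssim L^2$. If $\eta\le L$, then $|z|\lesssim L$ and $|W|^2\lesssim L^2+|A|/\eta+|P_0|$. In both cases

$$|YW|+n\lesssim\Theta^2,\qquad\|\Theta\|_{2p}\lesssim\Lambda+\|P_0\|_{2p}^{1/2}.$$

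We have $|\psi_z|\le2/\eta$ and $\sum|z-x_i|^{-2}\le|W|/\eta$. Therefore $|\mathcal MW|\lesssim\Theta/\eta$ and $|\nabla_zP_0|+|\nabla_z\overline{P_0}|\lesssim\Theta^2/\eta^2$. Apply (3.6) to $F=P_0^{p-1}\overline{P_0}^{\,p}$ and use Hölder's inequality. This gives $\|P_0\|_{2p}\lesssim\|\Theta\|_{2p}/\eta$, and both claims follow. ∎

**Proposition 4.2.** *We have $\|\hat A\|_p\lesssim L\sqrt{1+\nu}$, and*

$$P_0\prec L/d,\qquad W,W_0\prec L,\qquad\hat W\prec\sqrt{1+\nu}/d .$$

*Proof.* Let $\Sigma=Y+Y_0$. By (3.5),

$$\hat W=\big(2\hat A/\zeta-P_0\big)/\Sigma.\tag{4.2}$$

On the line $z=v+i\eta$ we have $|\Sigma|\gtrsim L+\eta$. For $\eta\le4n/L$ this follows from Lemma 3.1(2). For larger $\eta$ it follows from $|W|,|W_0|\le n/\eta\le|z|/2$.

On this line $\operatorname{Re}\frac1{\zeta\Sigma}=-\frac{\operatorname{Im}\Sigma}{\eta|\Sigma|^2}$ has a fixed sign. Insert (4.2) in (3.8) for $\eta\ge1/L$, and use (3.9) for $\eta\le1/L$. We obtain $J|\hat A|\lesssim\mathcal Q$, where

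$$J=\int_{1/L}^\infty\frac{\operatorname{Im}\Sigma}{\eta|\Sigma|^2}d\eta,\qquad\mathcal Q=\frac{(|W|+|W_0|)(v+i/L)}L+\int_{1/L}^\infty\frac{|P_0|}{L+\eta}d\eta .$$

Let $m=\|\hat A\|_p/L$, which is finite. Lemma 4.1 and $U\lesssim L\nu$ give

$$\|\mathcal Q\|_p\lesssim\log L+\sqrt\nu+\sqrt m.$$

For $L\le\eta\le2L$ we have $\operatorname{Im}\Sigma\ge2\eta$ and $|\Sigma|\lesssim L$. So $J\gtrsim1/L$ for every configuration, and $m\lesssim\log L+\sqrt\nu$. This is the required bound if $\nu\ge\log^2L$.

Otherwise $\delta\le1$, and (4.2) gives $\|\hat W\|_p\lesssim\log L$ for $1\le\eta\le L$ and all $p$. Outside an event of probability smaller than any power of $1/L$, we then have $\int_1^L|\hat W|\,d\eta/\eta\le L$. In that case $|\Sigma|\lesssim L$ on $[1,L]$, except on a set of logarithmic measure at most $1$. Since $\operatorname{Im}\Sigma\gtrsim L$ there, $J\gtrsim L^{-1}\log L$. On the exceptional event we use Cauchy–Schwarz and the first bound. Hence $m\lesssim1$.

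It follows that $\|A\|_p\lesssim L^2d$. Lemma 4.1, (4.1) and (4.2) now give the other bounds. ∎

## 5. Analysis for $\nu\ge1$

In this section $d\asymp\delta+|\zeta|$.

### 5.1. The gap is empty

**Lemma 5.1.** *Let $N_I$ be the number of particles in $I=(v-\delta/2,v)$. Then $\|N_I\|_p\lesssim\nu^{-m}$ for all $p$ and $m$.*

*Proof.* The number of particles in $[b,v]$ is at most $2\delta|W(v+i\delta)|$, whose norms are $O(\nu)$. So it suffices to bound $\mathbb P(N_I>0)$ for large $\nu$.

Fix a small $\xi>0$. Put $h=\xi\delta$, $x_*=b+\delta/4$, $I'=[x_*,x_*+h]$ and $\gamma=[x_*,v]+ih$. By (3.3), $0\le\arg Y_0\le\pi/4+4\xi$ on $\gamma$. As in Lemma 3.1, $|Y_0|\gtrsim L$ on $\gamma$ and $|Y_0|\lesssim L$ on $I'+ih$. The constants here do not depend on $\xi$.

Call a configuration of $n-1$ points *regular* if its function $Y$ satisfies $|Y-Y_0|\le\xi L$ on $\gamma$. Proposition 4.2 and Cauchy's formula give $\|\sup_\gamma|\hat W|\|_p\lesssim_\xi L\nu^{-1/2}$. Deleting a particle changes $W$ on $\gamma$ by at most $1/h\lesssim_\xi L/\nu$. So, outside an event of probability $O(\nu^{-m})$, deleting any one particle leaves a regular configuration.

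For a regular configuration let $V(z)=\sum_j\log|z-x_j|-\operatorname{Re}z^2/2$. Along $\gamma$ we have $\partial_xV=-\operatorname{Re}Y$, which is negative and of size at least a constant times $L$. Also

$$V(x+ih)-V(x)=\frac{h^2}2+\frac12\sum_j\log\Big(1+\frac{h^2}{(x-x_j)^2}\Big)\ge0 .$$

The mean of this difference over $I'$ is $\lesssim h\operatorname{Im}Y(x_*+ih)\lesssim\xi L\delta$. For small $\xi$, therefore, the mean of $V$ over $I'$ exceeds $\sup_IV$ by at least a constant times $\nu$.

Now symmetrize the $k$ particles to the left of $v$. Given all other particles, one of them has density proportional to $e^{\beta V(x)}|x-v|^\alpha$ on $(-\infty,v)$. If the others are regular, Jensen's inequality shows that $I$ is less likely than $I'$ by a factor $O(e^{-c_1\nu})$, for some $c_1>0$. Summing over the particles,

$$\mathbb P(N_I>0)\lesssim\nu^{-m}+e^{-c_1\nu}\,\mathbb EN_{I'}\lesssim\nu^{-m}.\qquad∎$$

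### 5.2. Expansion of the loop equations

Take a smooth probability density $\varphi$ supported in $(v-\delta/2,v-\delta/4)$, with $|\varphi^{(j)}|\lesssim\delta^{-1-j}$. For $g$ analytic off $\mathbb R$, set

$$\mathcal I(g)=\frac1{2\pi}\int_{\mathbb R}G(u)\,du,\qquad G(u)=\int\varphi(x)g(x+iu)\,dx .$$

If $g$ is analytic off $\operatorname{supp}\rho$ and $O(z^{-2})$ at infinity, then $\mathcal I(g)=\oint g$. By Fubini's theorem, $\mathcal X:=\mathcal I(\hat W)$ satisfies

$$\mathcal X=\int\varphi(x)\big(\#\{i:x_i<x\}-k\big)dx,\qquad|\mathcal X|\le N_I.$$

Let $\phi$ be a product of powers of $d$ and $L+d$. If $g\prec\phi$, then $\|G(u)\|_p\lesssim\phi(\delta+|u|)$. This is immediate for $|u|\ge\delta$. For $|u|<\delta$, integration by parts in $x$ gives $\|G^{(j)}(u)\|_p\lesssim\delta^{-j}(\delta/|u|)^M\phi(\delta)$. Taylor's formula at $\pm\delta$, with remainder involving $G^{(M+1)}$, then gives the bound.

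Define

$$\langle f\rangle=-\frac{\mathcal I(f/Y_0)}\omega,\qquad\mathcal Kf=\frac1{2Y_0}\Big(f-\frac{\langle f\rangle}\zeta\Big).$$

Then $\langle1/\zeta\rangle=1$ and $\mathcal K(1/\zeta)=0$. By (4.1) and Lemma 3.1(1),

$$\begin{aligned}f\prec L/d&\ \Longrightarrow\ \|\langle f\rangle\|_p\lesssim L,&&\mathcal Kf\prec1/d,\\ f\prec d^{-2}&\ \Longrightarrow\ \|\langle f\rangle\|_p\lesssim(\nu\omega)^{-1},&&\mathcal Kf\prec(\nu d)^{-1}.\end{aligned}\tag{5.1}$$

Put

$$w_1=\mathcal K\mathcal MW_0,\qquad B(z)=\mathcal K_z\Big[\partial_w\frac{W_0(z)-W_0(w)}{z-w}\Big]\Big|_{w=z}.$$

**Proposition 5.2.** *We have*

$$-2\,\mathbb E\hat A=\langle\mathcal MW_0\rangle+\langle w_1^2+\mathcal Mw_1+B/\theta\rangle+O(\nu^{-2}\omega^{-1}).$$

*Proof.* Let $f=\hat W^2-P_0=\hat W^2+\mathcal MW-P$. By (3.5), $2Y_0\hat W=f+2\hat A/\zeta$. Dividing by $Y_0$ and applying $\mathcal I$ gives

$$-2\hat A=\langle f\rangle+\frac{2\mathcal X}\omega,\qquad\hat W=\mathcal Kf-\frac{\mathcal X}{\omega S}.\tag{5.2}$$

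By Lemma 5.1, the last term is $\prec\nu^{-m}/d$. Proposition 4.2 gives $f\prec L/d$, so (5.1) improves the a priori bound to $\hat W\prec1/d$. Taking expectations in (5.2) and using $\mathbb EP=0$, we get $\mathbb E\hat W-w_1\prec(\nu d)^{-1}$.

Next take the covariance of (5.2) with $W(w)$, using (3.6) and (3.7). The term $W'(w)/\zeta$ is annihilated by $\mathcal K$. Two errors arise inside $\mathcal K_z$:

$$\operatorname{Cov}\big((\hat W^2+\mathcal M\hat W)(z),W(w)\big)\prec\frac1{d_z^2d_w},\qquad\partial_w\frac{\hat W(z)-\hat W(w)}{z-w}\prec\frac1{d_zd_w^2}\lesssim\frac L{\nu d_zd_w}.$$

The second bound follows from Cauchy's estimate if $|z-w|\le\eta_z/2$. Otherwise it follows from $|z-w|\gtrsim\max(d_z,d_w)\eta_z/d_z$.

By (5.1), $\operatorname{Cov}(W(z),W(z))-B/\theta\prec\nu^{-1}d^{-2}$. Consequently

$$\mathbb Ef-\mathcal MW_0-w_1^2-\mathcal Mw_1-B/\theta\prec\nu^{-1}d^{-2}.$$

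Insert this in the first identity of (5.2) and apply (5.1). ∎

### 5.3. Evaluation of the periods

**Lemma 5.3.** *We have $\langle\mathcal MW_0\rangle=\sigma v-2DU$ and*

$$\theta\langle w_1^2+\mathcal Mw_1\rangle+\langle B\rangle=-\theta D^2U+\partial_v\log\big(\omega^{-1/2}(\Delta/k)^{e_1}U^{e_2}\big).$$

*Proof.* By continuity we may assume $k>0$. All brackets are now contour integrals, and $\langle Y_0g'\rangle=0$ for single-valued $g$. A dot denotes $\partial_v$ at fixed $k,l,\zeta$. We write $\operatorname{Av}g=\langle g/\zeta\rangle$.

*Basic identities.* We have $Y_0\dot Y_0=z-\dot U/\zeta$ and $Y_0Y_0'=z+U/\zeta^2$. Since $\oint\dot Y_0=\oint Y_0'=0$,

$$\langle z\rangle=\dot U,\qquad\langle\zeta^{-2}\rangle=-\dot U/U,\qquad\operatorname{Av}(\dot Y_0/Y_0)=-\dot\omega/\omega .$$

Since $S^2=z^4-2vz^3+\cdots$, direct differentiation gives

$$\partial_w\frac{S(w)}{(w-z)S(z)}-\partial_z\frac{S(z)}{(z-w)S(w)}=\frac{w(w-v)-z(z-v)}{S(z)S(w)} .$$

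Integrating in $z$, we find

$$S(w)\operatorname{Av}\partial_w\frac{S(w)}{w-z}=w(w-v)-\dot U.\tag{5.3}$$

*The period $T=\langle Y_0''/Y_0\rangle$.* Integration by parts gives $\langle(Y_0'/Y_0)^2\rangle=T/2$ and $\langle S''/S\rangle=T+2\dot U/U$. With $Q=Y_0^2$ we thus have $3T=\langle Q''/Q\rangle$.

Let $r$ run over $a,b,c$, and put $\zeta_r=r-v$. Since $Q''/Q=O(z^{-2})$ at infinity, partial fractions give

$$\frac{Q''}Q=\frac2{\zeta^2}+\sum_r\Big(\frac{\Pi''(r)}{\Pi'(r)}-\frac2{\zeta_r}\Big)\Big(\frac1{z-r}-\frac1\zeta\Big).$$

By (5.3) at $w=r$, and by differentiating $Q(r)=0$,

$$\Big\langle\frac1{z-r}-\frac1\zeta\Big\rangle=\zeta_r\operatorname{Av}\frac1{z-r}=-\frac{2(r\zeta_r-\dot U)}{\Pi'(r)}=\dot\zeta_r .$$

Also $\sum\dot\zeta_r\Pi''(r)/\Pi'(r)=\dot\Delta/\Delta$ and $\prod\zeta_r=2U$. Therefore

$$3T=\dot\Delta/\Delta-4\dot U/U.\tag{5.4}$$

*The term $B$.* Up to a multiple of $1/\zeta$, the argument of $\mathcal K_z$ in the definition of $B$ equals $-\zeta^{-1}\partial_w\frac{S(z)-S(w)}{z-w}$. Using (5.3), we obtain

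$$B=-\frac{S''}{4S}+\frac{z\zeta-\dot U}{2S^2},\qquad\langle B\rangle=-\frac T4-\frac{\dot U}{2U}-\frac{\dot\omega}{2\omega}.\tag{5.5}$$

*The term $w_1$.* Let $Y_1=qY_0'/(2Y_0)$. We claim that

$$w_1=-DY_0-Y_1-\frac\sigma{2\zeta}.$$

The right side has $\oint=\frac q2-\frac q2=0$. Since $2Y_0DY_0=-(q+\sigma)-2DU/\zeta$, its product with $2Y_0$ is $\mathcal MW_0+(2DU-\sigma v)/\zeta$. These two facts prove the claim and the formula for $\langle\mathcal MW_0\rangle$.

Expanding,

$$w_1^2+\mathcal Mw_1=(DY_0)^2-qY_0\Big(\frac{DY_0}{Y_0}\Big)'+Y_1^2-qY_1'-\frac{\sigma^2-2q\sigma}{4\zeta^2}.$$

From $(DY_0)^2+Y_0D^2Y_0=-D^2U/\zeta$ and $\oint D^2Y_0=0$ we get

$$\langle(DY_0)^2\rangle=-D^2U.\tag{5.6}$$

Moreover $\langle Y_1^2-qY_1'\rangle=-q^2T/8$. Combine these with (5.4) and (5.5), and use

$$\frac{\theta q^2}8+\frac14=-3e_1,\qquad\frac\theta4(\sigma^2-2q\sigma)=4e_1+e_2+\frac12.\tag{5.7}$$

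This proves the lemma. ∎

## 6. Analysis for bounded $\nu$

### 6.1. Local states

Write $w=x+iu$, and let $\mu=\nu/\theta\in\mathbb R$. A *$\nu$-state* consists of random points $\dots\le X_0\le0\le X_1\le\cdots$ without finite accumulation point, and a random meromorphic Herglotz function $y$ with principal parts $1/(X_j-w)$. We require three properties.

**(a)** $\|y(w)-i\|_p\lesssim1/u$ for all $u>0$ and all $p$.

**(b)** With $\mathsf P=y^2+1-qy'+(2\mu-\sigma y)/w$, we have $\mathbb E\mathsf P(w)=0$ and, for nonreal $w'$,

$$\theta\,\mathbb E[\mathsf P(w)y(w')]=-\partial_{w'}\mathbb E\Big[\frac{y(w)-y(w')}{w-w'}+\frac{y(w')}w\Big].$$

**(c)** Let $\mathcal B=\{-r+1,\dots,m\}$ with $r,m\ge1$, and $y_{\mathcal B}=y-\sum_{j\in\mathcal B}(X_j-w)^{-1}$. Condition on $y_{\mathcal B}$ and on the points outside $\mathcal B$. On the event $X_{-r}<0<X_{m+1}$, the points in $\mathcal B$ have density proportional to

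$$\prod_{i<j}(x_j-x_i)_+^\beta\prod_j|x_j|^\alpha\exp\Big(-\beta\int_0^{x_j}y_{\mathcal B}\Big)$$

on the set $X_{-r}<x_{-r+1}<\dots<x_0<0<x_1<\dots<x_m<X_{m+1}$.

By (c), the points are almost surely distinct and nonzero. Let $\mathcal N(x)=j$ for $X_j\le x<X_{j+1}$.

The increments of $\pi\mathcal N$ are imaginary parts of integrals of $y$ along paths in the upper half-plane. Take a rectangular path of height $1+|x|$, and use (a) and (3.9). This gives, without using (b) or (c),

$$\|\pi\mathcal N(x)-x\|_2\lesssim\log(2+|x|).\tag{6.1}$$

It follows that

$$y(w)=i+\int\frac{\mathcal N(x)-x/\pi}{(x-w)^2}\,dx.\tag{6.2}$$

Indeed, the two sides have the same second derivative, and their difference tends to $0$ in probability as $w\to i\infty$. For $T>0$ we obtain

$$\Xi_T:=\mathbb E\int_0^T\operatorname{Re}y(iu)\,du=\int\frac T{x^2+T^2}\Big(\mathbb E\mathcal N(x)-\frac x\pi\Big)dx.\tag{6.3}$$

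**Lemma 6.1.** *Almost surely, as $R\to\infty$, the means of $\pi\mathcal N(x)-x$ over $[0,R]$ and over $[-R,0]$ both equal $(\mu+o(1))\log R$.*

*Proof.* By (a) and (b), $\mathbb E\operatorname{Re}y(iu)=\mu/u+O(u^{-2})$ for $u\ge1$.

For $1\le u'\le u/2$, the right side of the second equation in (b) at $(iu,\pm iu')$ is $O(u^{-2})$. Hence $\operatorname{Cov}(y(iu),y(\pm iu'))=O(u^{-2})$. For $u/2\le u'\le u$ the same bound follows from (a). So $\int_1^R\operatorname{Re}y(iu)du$ has mean $\mu\log R+O(1)$ and variance $O(\log R)$.

Apply Borel–Cantelli along $R_m=e^{m^2}$. Between these points, use $\|\int_{R_m}^{R_{m+1}}|y-i|\,du\|_2\lesssim m$. With $H(w)=\int_0^w(y-i)$, we get almost surely

$$\operatorname{Im}H(iR)=(\mu+o(1))\log R.$$

On the real axis, $\operatorname{Im}H=\pi\mathcal N-x$. Define

$$\Theta_m^2=\iint_{|w|<2^{m+1},\,u>0}|y-i|^2\,(u/2^m)^{4/3}\,dx\,du .$$

By (a), $\mathbb E\Theta_m^2\lesssim1$, so $\Theta_m=o(m)$ almost surely. The mean value inequality gives $|y-i|\lesssim\Theta_mu^{-1}(2^m/u)^{2/3}$ for $|w|\le2^m$.

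Choose $m$ with $2^{m-1}<R\le2^m$, and deform $[0,\pm R]$ to the broken line through $iR$. On that line $|H(w)-H(iR)|\lesssim\Theta_m(R/u)^{2/3}$, which is integrable. So both means of $H$ equal $H(iR)+o(\log R)$. ∎

### 6.2. A comparison theorem

We use the continuous form of Holley's inequality [KR, Theorem 2.2]. It states that if probability densities on $\mathbb R^m$ satisfy

$$f(x\vee x')\tilde f(x\wedge x')\ge f(x)\tilde f(x')\quad\text{for all }x,x',$$

then every bounded increasing function has at least as large a mean under $f$ as under $\tilde f$.

**Theorem 6.2.** *Let $X$ be a $\nu$-state and $\tilde X$ a $\tilde\nu$-state, with $\tilde\nu>\nu$. Then $\mathbb P(\tilde X_j\le x)\ge\mathbb P(X_j\le x)$ for all $j$ and $x$. In particular, $\tilde\Xi_T\ge\Xi_T$.*

*Proof.* Take the two states independent, and put $g=\tilde{\mathcal N}-\mathcal N$ and

$$g_m^+=(\tilde{\mathcal N}-m)_+-(\mathcal N-m)_+,\qquad g_r^-=(-r-\mathcal N)_+-(-r-\tilde{\mathcal N})_+ .$$

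Call $m$ *right-good* if $\int_0^xg_m^+\ge0$ for all $x>0$. Call $r$ *left-good* if $\int_x^0g_r^-\ge0$ for all $x<0$. These conditions involve only the labels $>m$ and $\le-r$, respectively.

*Good indices exist.* By Lemma 6.1, $\int_0^xg\to+\infty$ as $x\to+\infty$. For large $h$, let $x_h$ be the last point where this integral equals $h$, and let $m=\mathcal N(x_h)$. Then $\tilde{\mathcal N}(x_h)>m$. Hence $g_m^+\ge0$ before $x_h$, and $g_m^+=g$ after $x_h$. So $m$ is right-good, and $m\to\infty$ with $h$. In the same way there are arbitrarily large left-good indices.

*Comparison on a good block.* Suppose $m$ is right-good and $r$ is left-good. Looking at where $g_m^+$ and $g_r^-$ first become nonzero, we see that $\tilde X_{m+1}\le X_{m+1}$ and $\tilde X_{-r}\le X_{-r}$. For $X_{-r}<w<\tilde X_{m+1}$, (6.2) and an integration by parts give

$$\tilde y_{\mathcal B}(w)-y_{\mathcal B}(w)=\int\frac{g_m^+(x)+g_r^-(x)}{(x-w)^2}\,dx\ge0 .$$

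So the one-particle factors of the two densities in (c) satisfy Holley's condition. The common factors $(x_j-x_i)_+^\beta$ satisfy it because $x_+^\beta$ is log-concave. Thus, given the outer data, $\tilde X_{\mathcal B}$ is stochastically smaller than $X_{\mathcal B}$.

*Choice of the block.* Fix $J>|j|$. Let $m$ and $r$ be the *largest* right-good and left-good indices not exceeding $J$. The event that they take given values depends only on the points outside the corresponding block, so the conditional comparison applies on it. Sum over the values $m,r>|j|$. The total probability of these events tends to $1$ as $J\to\infty$, which proves the first claim. The second follows from (6.3). ∎

### 6.3. Passage to the limit

The following observation applies to (1.1) and to the circular model of Appendix B.

**Lemma 6.3.** *Suppose that a sequence of labelled configurations, with Herglotz functions $y_n$, satisfies (a) in the sense of upper limits, (b) up to $o(1)$, and (c) up to a locally uniform factor $1+o(1)$ in the density. Then a subsequence converges in law to a $\nu$-state, and $\Xi_T$ converges along it.*

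*Proof.* By (a), the $y_n$ are tight for locally uniform convergence. Pass to a subsequence and a Skorokhod coupling in which $y_n\to y$ and each $X_j$ converges in $[-\infty,\infty]$. The counting measures converge vaguely, so the finite limits are the poles of $y$. By (6.1) there are infinitely many poles on each side of $0$. Hence every limit $X_j$ is finite.

Properties (a) and (b) pass to the limit by uniform integrability. On the event $X_{-r}<0<X_{m+1}$, the functions $y_{n,\mathcal B}$ converge locally uniformly on $(X_{-r},X_{m+1})$. They are increasing there, so the weights in (c) are locally dominated. The conditional laws therefore converge in total variation, which gives (c).

Since $0$ is not a pole of $y$, the integrals in $\Xi_T$ converge almost surely. They are uniformly integrable by (3.9). ∎

**Corollary 6.4.** *Every $\nu$-state satisfies $\Xi_T=\frac12\Phi'(\nu)+\mu\log(2\theta T)+O(1/T)$ for $T\ge1$.*

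*Proof.* Appendix B constructs, for every real $\nu$, one state with this property, with a locally uniform error. Apply Theorem 6.2 to these states at $\nu\pm\xi$, and let $\xi\to0$. ∎

### 6.4. The differential identity for bounded $\nu$

**Proposition 6.5.** *For fixed $\nu_0$, uniformly for $0\le\nu\le\nu_0$,*

$$\frac{\log n}\varrho\Big(\mathbb E\hat A+\frac{\sigma v}2\Big)=\frac{q+\sigma}2\arcsin t-\frac12\Phi'(\nu)-\frac\nu\theta(\log\nu-1)+o(1).$$

*Proof.* It suffices to consider sequences along which $\nu$ and $t$ converge. Put

$$X_j=\varrho(x_{k+j}-v),\qquad y_n(w)=Y(v+w/\varrho)/\varrho .$$

Property (c) holds exactly. By Lemma 3.1(3), $Y_0(v+w/\varrho)/\varrho\to y_0(w)=i\sqrt{1+2\mu/w}$. For $u$ above a fixed constant, (a) follows from (4.2), Lemma 4.1 and $\|\hat A\|_p\lesssim L$. For smaller $u$ it follows from (3.9).

Write $\mathsf A=\hat A+\sigma v/2$. Then (3.5) reads

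$$\hat W=\frac{\mathsf A}S+\frac{q+\sigma}{2Y_0}-\frac{qY_0'}{2Y_0}-\frac\sigma{2\zeta}+\frac{\hat W^2+\mathcal M\hat W-P}{2Y_0}.\tag{6.4}$$

Let $F$ be $1$, $\operatorname{Re}y_n(w')$ or $\operatorname{Im}y_n(w')$, and fix a large $T$. On the line $z=v+i\eta$, $\eta\ge T/\varrho$, (3.6), (3.7) and Proposition 4.2 give

$$\mathbb E\big[F(\hat W^2+\mathcal M\hat W-P)\big]=O(\eta^{-2}).$$

For $T/\varrho\le\eta\le L$ we have $Y_0=i\varrho\big(1+O(\frac1{L\eta}+\frac\eta L)\big)$. Integrating over $\eta\ge T/\varrho$,

$$\int\operatorname{Re}\frac1S\,d\eta=-\frac{\log n+O_T(1)}\varrho,\qquad\int\operatorname{Re}\frac1{Y_0}\,d\eta=\arcsin t+o(1),\qquad\int\operatorname{Re}\frac{Y_0'}{Y_0}\,d\eta=O(1/T)+o(1).$$

For the second integral, compare $Y_0$ with $\sqrt{z^2-2n}$. The third is the increment of $\arg Y_0$. Now multiply (3.8) by $F$ and use (6.4) on $\eta\ge T/\varrho$:

$$\frac{\log n+O_T(1)}\varrho\,\mathbb E[F\mathsf A]=\mathbb E\Big[F\int_0^{T/\varrho}\operatorname{Re}\hat W\,d\eta\Big]+\frac{q+\sigma}2\arcsin t\;\mathbb EF+O(1/T)+o(1).\tag{6.5}$$

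The right side is bounded, by (3.9). Hence $\mathbb E[F\mathsf A]/\varrho\to0$.

At $z=v+w/\varrho$ we have $P/\varrho^2=\mathsf P+2\mathsf A/(\varrho w)+o(1)$ in $L^2$. So (3.6) and (3.7) yield (b) up to $o(1)$. Lemma 6.3 applies, and the limit is a $\nu$-state.

Take $F=1$ in (6.5). Along the subsequence, the first term on the right converges to $\int_0^T\operatorname{Re}y_0(iu)du-\Xi_T$. An elementary integration gives

$$\int_0^T\operatorname{Re}y_0(iu)\,du=\mu\Big(1+\log\frac{2T}\mu\Big)+O(1/T).$$

By Corollary 6.4, the difference equals $-\frac12\Phi'(\nu)-\mu(\log\nu-1)+O(1/T)$. Let $T\to\infty$. ∎

## 7. Asymptotics for $Z_{k,l}$ and $H_n$

### 7.1. Proof of Theorem 2.1 for $\nu\ge1$

Fix $k$ and $l$. Increasing $v$ keeps us in $\mathcal A_\varepsilon$ and increases $\nu$ to infinity. Let $\mathcal Z^\circ$ be (2.1) with $\omega$ in place of $\omega_*$. By (3.2), (3.4), Proposition 5.2 and Lemma 5.3,

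$$\partial_v\log(Z_{k,l}/\mathcal Z^\circ)=O(\nu^{-2}\partial_v\nu).\tag{7.1}$$

We show that $Z_{k,l}/\mathcal Z^\circ\to1$ as $v\to\infty$. Substitute $x_i=v+y_i/v$ for $i>k$ in (1.1). Dominated convergence gives

$$Z_{k,l}\sim Z_k^{\rm G}Z_l^{\rm L}\,e^{-\theta lv^2}\,v^{\beta kl+\alpha k-(1+\alpha)l-\theta l(l-1)}.\tag{7.2}$$

By homogeneity and (3.1), $U/v^3$ is an analytic function of $(k/v^2,l/v^2)$ near the origin. Expanding $k=-\oint Y_0$ gives

$$2U=2lv+(l^2-2kl)/v+O(v^{-3}).$$

The left part of $\rho$ tends to the density $\pi^{-1}\sqrt{2k-x^2}$. In the variable $y=v(x-v)$, the right part tends to $\pi^{-1}\sqrt{(2l-y)/y}$. Their energies, in the potentials $x^2$ and $2y$, cancel the two terms added to $\mathcal E$ in the definition of $\mathcal F$. With $\partial_v\mathcal F=2U$, we get

$$\mathcal F=lv^2+(l^2-2kl)\log v+O(v^{-2}).$$

The error is analytic in $k,l$, so this expansion may be differentiated in $k$ and $l$. Furthermore $\omega\sim1/v$, $\Delta/(8k)\sim v^4$ and $U/l\sim v$. By (5.7), $\mathcal Z^\circ$ has the asymptotics (7.2).

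Integrating (7.1) from infinity gives $\log(Z_{k,l}/\mathcal Z^\circ)=O(1/\nu)$. Finally, the estimate $2K=\log(L/\delta)+O(1)$ shows that $\omega_*\asymp\omega$ for $\nu\ge1$, with equality once $\nu$ exceeds a constant. This proves the second assertion of the theorem.

### 7.2. Proof of Theorem 2.1 for bounded $\nu$

Fix $\nu_0$, and use $\nu\in(0,\nu_0]$ as the variable, at fixed $k,l$. By (3.2) and Lemma 3.1(3),

$$\frac{dv}{d\nu}=\frac{\pi\omega}\theta=\frac{\log(n/\nu)+O(1)}{\theta\varrho}.$$

Thus $t$ varies by $o(1)$. The quantities $\omega_*$, $\Delta$ and $U/\nu$ vary by factors $1+o(1)$.

Below, $o(1)$ is meant in $L^1(0,\nu_0)$. By (3.4) and Proposition 6.5,

$$\frac d{d\nu}\Big(\log Z_{k,l}+\theta\mathcal F-\frac\alpha2v^2\Big)=-(q+\sigma)\arcsin t+\Phi'(\nu)+\frac{2\nu}\theta(\log\nu-1)+o(1).$$

By (3.1),

$$\frac d{d\nu}\,\theta D\mathcal F=2\pi\omega DU=-\pi q+(q+\sigma)\int_a^b\frac{dx}{|Y_0|}=\frac\pi2(\sigma-q)+(q+\sigma)\arcsin t+o(1).$$

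The sum of these two expressions is $\frac d{d\nu}\log(\nu^{e_2}\mathcal R(\nu))+o(1)$.

It remains to control $D^2\mathcal F$. On the line $\operatorname{Re}z=v-\delta/2$ we have $|Y_0|\asymp L+\eta$. Since $DU=O(1/\omega)$,

$$|DY_0|\lesssim\frac1{L+\eta}+\frac1{L\omega(\delta+\eta)}.$$

So (5.6), which is valid for every $\nu>0$, gives

$$\Big|\frac d{d\nu}D^2\mathcal F\Big|\lesssim\omega\,|\langle(DY_0)^2\rangle|\lesssim\frac1n+\frac1{\nu\log^2(n/\nu)} .$$

The integral of this bound over $(0,\nu_0)$ is $O(1/\log n)$. In particular, $\mathcal Z\mathcal R$ extends continuously to $\nu=0$.

We conclude that $\log(Z_{k,l}/(\mathcal Z\mathcal R))$ varies by $o(1)$ on $[0,\nu_0]$. For $\nu\ge\nu_0$ it is $O(1/\nu_0)$, by Section 7.1. Letting $n\to\infty$ and then $\nu_0\to\infty$ proves (2.3). ∎

### 7.3. Proof of the corollaries

In both cases of Corollary 2.2, the parameters or their reflections lie in $\mathcal A_{\varepsilon'}$ for some $\varepsilon'>0$. Apply Theorem 2.1 with $\alpha=0$ and with $\alpha=\beta$.

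The first statement of Corollary 2.3 holds because all terms of $H_n$ are nonnegative. For the second, let $k_*$ solve $2\pi\nu=\theta\lambda n$, and fix a small $\xi>0$.

Theorem 2.1 and (A.2) give $\log Z_{k,n-k}=-\theta\mathcal E+O(n\log n)$. The energy is strictly convex in $k$. So the terms with $|k-k_*|>\xi n$ are smaller than the largest one by a factor $e^{-c_1n^2}$, for some $c_1>0$.

The other terms equal $e^{f(k)}(1+O(1/n))$. At fixed $n$, (3.1) gives $\partial_k\nu=-\frac\theta{\pi\omega}\int_b^v|S|^{-1}dx$. By scaling and (A.2), in this range

$$f'=2\pi\nu-\theta\lambda n+O(\log n),\qquad f''=2\pi\,\partial_k\nu+O(1/n),\qquad f'''=O(1/n).$$

Expanding $f$ at $\kappa$ and summing over $k$ gives the result. ∎

## Appendix A. The double gamma function

Let $\log\Gamma_2(w)$ be the derivative at $s=0$ of the analytic continuation of $\sum_{m,j\ge0}(w+m+j\theta)^{-s}$. The following facts are standard [R]. First,

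$$\prod_{j=0}^{N-1}\Gamma(w+j\theta)=(2\pi)^{N/2}\frac{\Gamma_2(w)}{\Gamma_2(w+N\theta)}.\tag{A.1}$$

Second, for fixed $m$ and $w\to\infty$ with $|\arg w|\le3\pi/4$,

$$\log\Gamma_2\Big(\frac{1+\theta}2+m+w\Big)=-\frac{w^2}{2\theta}\Big(\log w-\frac32\Big)-\frac m\theta w(\log w-1)-\Big(\frac{m^2}{2\theta}+e_1\Big)\log w+O(1/w).\tag{A.2}$$

This expansion may be differentiated. Taking $m=\theta(\sigma-q)/2$ and $w=i\nu$ gives $\mathcal R(\nu)=1+O(1/\nu)$.

## Appendix B. The circular Jacobi model

Fix $\nu\in\mathbb R$. Let $0<X_1<\dots<X_N<\pi N$ have density proportional to

$$\prod_{i<j}\Big|\sin\frac{X_j-X_i}N\Big|^\beta\prod_j\Big|\sin\frac{X_j}N\Big|^\alpha e^{\nu(\pi-2X_j/N)},$$

and put $X_{j+N}=X_j+\pi N$. Let $\mathsf c(w)=N^{-1}\cot(w/N)$ and $y(w)=\sum_{j=1}^N\mathsf c(X_j-w)$. Then (c) holds up to a factor $1+o(1)$.

Integrate by parts with $\psi(x)=\mathsf c(w-x)-\mathsf c(w)$, which vanishes at $0$ and $\pi N$. The addition formula for the cotangent gives (3.6), with $P$ replaced by

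$$\mathsf P_N=y^2+1-qy'+(2\mu-\sigma y)\mathsf c(w)+(\sigma+2\mu y)/N .$$

It also gives

$$\nabla y(w')=\partial_{w'}\big[\mathsf c(w-w')(y(w)-y(w'))+\mathsf c(w)y(w')\big].$$

For $1\le u\le N$ we have $|\psi|\lesssim1/u$ and $\sum|\mathsf c'(X_j-w)|\le|y|/u$. Hence

$$|\mathsf P_N-y^2-1|\lesssim(1+|y|)/u,\qquad|\nabla(y^2)|+|\nabla(\bar y^2)|\lesssim|y|^2/u^2.$$

The proof of Lemma 4.1 yields $\|y^2+1\|_p\lesssim1/u$. Since $|y+i|\ge1$, this is (a) for $1\le u\le N$, and (3.9) extends it to $u\le1$. Property (b) then holds up to $o(1)$. By Lemma 6.3, a subsequence converges to a $\nu$-state.

The function $y-i$ is analytic in $e^{2iw/N}$ and vanishes at the origin of that variable. By Schwarz's lemma, $\|y-i\|_p\lesssim N^{-1}e^{-2u/N}$ for $u\ge N$. Thus $\mathbb E\mathsf P_N=0$ gives, for all $u\ge1$,

$$\mathbb E\operatorname{Re}y(iu)=\frac\mu N\Big(\coth\frac uN-1\Big)+O(u^{-2}).$$

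Integrating,

$$\int_T^\infty\mathbb E\operatorname{Re}y(iu)\,du=\mu\log\frac N{2T}+O(1/T)+o(1).\tag{B.1}$$

On the other hand, $\int_0^\infty\operatorname{Re}y(iu)du=\sum_{j=1}^N(\pi/2-X_j/N)$. Its mean is half the logarithmic $\nu$-derivative of the partition function. By Morris's integral [FW], the partition function depends on $\nu$ only through the factor

$$\prod_{j=0}^{N-1}\big|\Gamma(1+\tfrac\alpha2+i\nu+j\theta)\big|^{-2}.$$

By (A.1) and (A.2), the mean therefore equals $\frac12\Phi'(\nu)+\mu\log(\theta N)+o(1)$. Subtracting (B.1), we find that the limiting state satisfies

$$\Xi_T=\tfrac12\Phi'(\nu)+\mu\log(2\theta T)+O(1/T),$$

locally uniformly in $\nu$.
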